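# Exact effective mass of strongly coupled 2D and 3D Bose polarons in the dilute limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-momentum spectrum of a mobile impurity in a two- or three-dimensional Bose gas is derived from the many-body Hamiltonian. We take the dilute limit with the impurity radius and the box size fixed in units of the healing length, so that the impurity strongly deforms the condensate. We prove that the effective mass is then the bare mass plus the hydrodynamic added mass of the Gross-Pitaevskii profile. The added mass involves the boson mass, not the reduced mass, even for a light impurity. The result holds uniformly for all momenta that are small compared with the number of bosons, including the limit of zero momentum. For a hard sphere in a large box we evaluate the added mass and find the exact, strictly positive term missing from the closed mean-field formula.

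## I. Introduction

A sphere moving through an ideal fluid behaves as if it carried a definite amount of that fluid along. It is natural to ask how much of this simple picture survives when the sphere is a quantum particle and the fluid is a Bose gas. The question goes back to Gross [1], who obtained the inertia of a foreign body from the backflow of a classical condensate field. It became topical again with the observation of Bose polarons in cold gases (see the reviews [2,3]).

For a heavy impurity, treated as a potential dragged through the condensate, the Gross-Pitaevskii (GP) equation gives the induced mass at weak coupling [4] and at unitarity [5]. For a mobile impurity one usually performs the Lee-Low-Pines transformation [6] and then places all bosons in one orbital [7–10]. In this mean-field (MF) scheme the boson mass $m$ is replaced by the reduced mass $m_r=mm_I/(m+m_I)$. Hryhorchak, Panochko and Pastukhov [7] obtained in this way, for a hard-sphere impurity in $D=2,3$, the closed formula

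$$
m_I^*-m_I=m_r\int d\mathbf r\,\frac{(\delta n)^2}{D\bar n+\delta n},\tag{1}
$$

where $\bar n+\delta n$ is the MF density profile.

These calculations do not control the error made in replacing the gas by a classical field. Rigorous work on the many-body Hamiltonian [11–13] has derived the Bogoliubov-Fröhlich model for couplings that leave the condensate essentially uniform. The strong-coupling mass has been established for the Fröhlich polaron [14], whose medium is a linear field. We know of no such result for an impurity that makes a hole in an interacting 2D or 3D Bose gas.

The purpose of this article is to prove one. Theorem 1 gives the exact many-body effective mass in the dilute limit, for bosons with any finite-range repulsion, hard spheres included. Theorem 2 evaluates it in a large box. Together they show that Eq. (1) needs two corrections at strong coupling. The mass $m_r$ must be replaced by $m$, both in the prefactor and in the profile, and a positive term must be added to the integral.

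## II. Model

### A. Basic equations

Consider $N$ bosons and one impurity in a periodic box of side $L$, with $D=2$ or $3$. We set $\hbar=2m=1$ but keep the symbol $m$ in the final formulas.

The boson-impurity potential consists of a hard core of radius $0\le a_I<L/2$ and a bounded radial part $U$, of either sign, that vanishes for $r\ge L/2$. Only the trivial case $a_I=0$, $U=0$ is excluded. The model of Ref. [7] has $U=0$. The bosons interact through $v_a(r)=a^{-2}v(r/a)$, where $v\ge0$ has finite range and unit scattering length and may have a hard core.

In coordinates relative to the impurity, the Hamiltonian at total momentum $\mathbf p$ is

$$
H(\mathbf p)=\frac{(\mathbf p+i\boldsymbol\partial)^2}{2m_I}+H_0,\qquad
H_0=\sum_j\left[-\nabla_j^2+U(r_j)\right]+\sum_{i<j}v_a(r_{ij}),\tag{2}
$$

with $\boldsymbol\partial=\sum_j\nabla_j$. It is defined by its quadratic form on symmetric functions in $H^1_0(\Omega^N)$, where $\Omega$ is the box with the core removed. Values of $\mathbf p$ off the reciprocal lattice correspond to twisted boundary conditions for the impurity. We denote the lowest eigenvalue by $E(\mathbf p)$ and define

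$$
E(\mathbf p)-E(0)=\frac{p^2}{2m_I^*(\mathbf p)}.
$$

Any normalized state can be written as $\Xi(\mathbf r,X)=\sqrt{w(X)}\,\psi_X(\mathbf r)$, where $X=(\mathbf r_2,\dots,\mathbf r_N)$ and $\|\psi_X\|=1$. Let $\mathbb E$ be the average with the weight $w$. For a one-particle function with current $\mathbf j=\operatorname{Im}\psi^*\nabla\psi$, put

$$
\mathbf J[\psi]=\int\mathbf j,\qquad T[\psi]=\int\frac{\mathbf j^2}{|\psi|^2}.
$$

Note that $\mathbf J^2\le T$ when $\|\psi\|=1$.

Two exact relations will be used. First, separating modulus and phase pointwise gives

$$
\langle H(\mathbf p)\rangle_\Xi=\langle H(0)\rangle_{|\Xi|}+\int|\Xi|^2\Big\{\frac{|\mathbf p-\boldsymbol\partial\Theta|^2}{2m_I}+\sum_j|\nabla_j\Theta|^2\Big\}.
$$

Here $|\Xi|^2\nabla_j\Theta$ stands for $\operatorname{Im}\Xi^*\nabla_j\Xi$, so vortices are allowed. Jensen's inequality yields

$$
\langle H(\mathbf p)\rangle_\Xi-E(0)\ge\frac{|\mathbf p-N\,\mathbb E\mathbf J[\psi_X]|^2}{2m_I}+\frac N{2m}\,\mathbb E\,T[\psi_X].\tag{3}
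$$

In particular $E(\mathbf p)\ge E(0)$, and $H(0)$ has a normalized ground state $\Psi\ge0$. Second, for any symmetric Lipschitz function $G$, the eigenvalue equation for $\Psi$ gives

$$
\langle G\Psi|H(\mathbf p)-E(0)|G\Psi\rangle=\int\Psi^2\Big\{\frac{|(\mathbf p+i\boldsymbol\partial)G|^2}{2m_I}+\frac1{2m}\sum_j|\nabla_jG|^2\Big\}.\tag{4}
$$

The dilute limit is $N\to\infty$ with $L$, $a_I$, $U$ fixed and

$$
4\pi Na\to g\quad(D=3),\qquad \frac{2\pi N}{\ln(L/a)}\to g\quad(D=2),\tag{5}
$$

where $0<g<\infty$. The gas parameter then tends to zero while the healing length stays fixed.

Let $\phi$ minimize the GP functional of a *static* impurity,

$$
e_{GP}=\min_{\|\phi\|=1}\int_\Omega\left\{|\nabla\phi|^2+U\phi^2+g\phi^4\right\}.
$$

The minimizer is unique up to a phase, positive in $\Omega$, and $C^1$ up to the core, where it vanishes. It is the ground state of $h=-\nabla^2+U+2g\phi^2$ with eigenvalue $\mu=e_{GP}+g\int\phi^4$. Hence

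$$
h\ge\mu+\gamma\,(1-|\phi\rangle\langle\phi|)\tag{6}
$$

for some $\gamma>0$.

For a unit vector $\mathbf e$, define

$$
\mathcal A=\sup_\chi\int\phi^2\left\{2\,\mathbf e\cdot\nabla\chi-|\nabla\chi|^2\right\},\tag{7}
$$

with $\chi$ smooth and periodic. Equivalently, $\mathcal A$ is the squared norm of the projection of $\phi\,\mathbf e$ on $\mathcal G$, the $L^2$ closure of the fields $\phi\nabla\chi$. By cubic symmetry it does not depend on $\mathbf e$. It is positive because $\phi$ is not constant. Equation (7) is the variational form of the backflow problem of Refs. [1,7], and $1-\mathcal A$ is the Leggett-Saslow expression for the superfluid fraction [15].

**Theorem 1.** *Fix $0\le s<1$. Let $m_I$ and $\mathbf p\ne0$ depend on $N$ in any way such that $m_I\ge mN^{-s}$ and $p/N\to0$. Then, in the limit (5), $E(0)/N\to e_{GP}$ and*

$$
m_I^*(\mathbf p)=m_I+mN\,[\mathcal A+o(1)].\tag{8}
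$$

Since $p$ may tend to zero arbitrarily fast, Eq. (8) includes the true curvature of the spectrum at $\mathbf p=0$. This does not follow from the convergence of $E/N$, on which the GP-limit proofs of superfluidity rest [16]. Already at $p\sim1$, the energy difference we need is of order $1/N$ or smaller.

Below, $C$ denotes constants independent of $N$.

### B. Motionless impurity

We use one standard fact about scattering [17, Appendix C]. For $b$ beyond the range of $v_a$, the minimum of $\int_{r<b}\{|\nabla f|^2+\frac12v_af^2\}$ subject to $f(b)=1$ is

$$
\kappa(b)=\frac{4\pi a}{1-a/b}\quad(D=3),\qquad\kappa(b)=\frac{2\pi}{\ln(b/a)}\quad(D=2).
$$

The minimizer is radial and satisfies $0\le f\le1$. For all $b$ used below, $N\kappa(b)\to g$.

Let $\nu=1-\mathbb E|\langle\phi|\psi_X\rangle|^2$ be the fraction of bosons outside $\phi$.

**Lemma 1.** *(a) $E(0)\le N[e_{GP}+o(1)]$. (b) Normalized states with $\langle H_0\rangle\le CN$ satisfy $\langle H_0\rangle/N\ge e_{GP}+\gamma\nu-o(1)$.*

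Part (b) is a version of the condensation theorem of Lieb and Seiringer [18], based on Dyson's lemma [19]. We prove it because we need it with a hard obstacle and for all low-energy states.

*Proof of (a).* Take a normalized real $\varphi\in C_c^\infty(\Omega)$ and $b^D=N^{-9/4}$, and extend the scattering solution $f$ by 1. In the laboratory frame, put the bosons in the state $\prod_j\varphi(\mathbf r_j)\prod_{i<j}f(r_{ij})$. Its squared norm is at least $1-CN^2b^D\to1$, so it is close in norm to $\varphi^{\otimes N}$.

In the kinetic and pair energies, bound all spectator factors $f$ by 1. The result per boson is

$$
\int|\nabla\varphi|^2+N\kappa(b)\int\varphi^4+o(1)+O\left(N\|\nabla f\|_1+N^2\|\nabla f\|_1^2\right).
$$

The last term vanishes because $\|\nabla f\|_1^2\le Cb^D\kappa(b)$.

Put the impurity in a packet of fixed width $\ell$ around the origin, so narrow that its core never meets the support of $\varphi$. This costs $C/(m_I\ell^2)=o(N)$. The $U$ energy per boson tends to $\int U\varphi^2$ as $\ell\to0$. Since $E(0)$ is the lowest energy over all total momenta, letting $N\to\infty$, $\ell\to0$ and $\varphi\to\phi$ proves (a).

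*Proof of (b).* Write $\psi=\psi_X$, extended by zero into the core. By symmetry,

$$
\frac{\langle H_0\rangle}N=\mathbb E\int\Big\{|\nabla\psi|^2+U|\psi|^2+\frac12\sum_{i\ge2}v_a(\mathbf r-\mathbf r_i)|\psi|^2\Big\},
$$

so $\mathbb E\|\psi\|^2_{H^1}\le C$. Set $b=\epsilon N^{-1/D}$. Let $I$ be the set of points of $X$ that have no other point of $X$ within distance $2b$. The balls of radius $b$ around them are disjoint, and their union $O$ has volume at most $C\epsilon^D$.

*Outside the balls.* Let $\Pi$ project on the Dirichlet eigenfunctions of $\Omega$ with eigenvalues up to $\Lambda$. These have bounded gradients, so

$$
\int_{O^c}|\nabla\psi|^2\ge2\operatorname{Re}\int_{O^c}\nabla\psi^*\cdot\nabla\Pi\psi-\|\nabla\Pi\psi\|^2\ge\|\nabla\Pi\psi\|^2-C_\Lambda\epsilon^{D/2}\|\psi\|_{H^1}^2.\tag{9}
$$

*Inside the balls.* Apply the scattering minimum along each ray up to a radius $t\in(b/2,b)$, use $\kappa(t)\ge\kappa(b)$, and average. The kinetic and pair energy in $O$ is then at least $N\kappa(b)\int W|\psi|^2$, where

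$$
W=\frac1N\sum_{i\in I}\omega(\mathbf r-\mathbf r_i)\le C\epsilon^{-D}
$$

and $\omega$ is the normalized indicator of the shell $b/2<r<b$.

Let $q\ge0$ be a smooth even kernel of unit integral and range $\ell$, and let $q_2=q*q$. Since $\||\psi|^2-q_2*|\psi|^2\|_1\le C\ell\|\psi\|^2_{H^1}$, we have

$$
\mathbb E\int W|\psi|^2\ge\Big\langle\frac1N\sum_{i\in I}q_2(\mathbf r_1-\mathbf r_i)\Big\rangle-C\epsilon^{-D}\ell-o(1).
$$

Let $I'$ be defined like $I$, but among all $N$ bosons, and put $\rho=N^{-1}\sum_{i\in I'}q(\mathbf r-\mathbf r_i)$. Because $I'\setminus\{1\}\subset I$, the average on the right is at least $\langle\int\rho^2\rangle-q_2(0)/N$.

Next use $\int\rho^2\ge2\int\rho\phi^2-\int\phi^4$. Boson 1 fails to be in $I'$ only on a set of volume $C\epsilon^D$. This has probability at most $C\epsilon^{D/2}\,\mathbb E\|\psi\|_4^2\le C\epsilon^{D/2}$, by the Sobolev inequality. Therefore

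$$
\mathbb E\int W|\psi|^2\ge2\,\mathbb E\int\phi^2|\psi|^2-\int\phi^4-C\epsilon^{-D}\ell-C\epsilon^{D/2}-o(1).\tag{10}
$$

Combine Eqs. (9) and (10), and use $\|\psi-\Pi\psi\|\le\Lambda^{-1/2}\|\nabla\psi\|$ and Eq. (6). This gives

$$
\frac{\langle H_0\rangle}N\ge\mu+\gamma\nu-g\int\phi^4-C\Lambda^{-1/2}-C_\Lambda\epsilon^{D/2}-C\epsilon^{-D}\ell-o(1).
$$

Take $N\to\infty$, $\ell\to0$, $\epsilon\to0$ and $\Lambda\to\infty$, in this order. ∎

Since $H(0)\ge H_0$, Lemma 1 proves $E(0)/N\to e_{GP}$.

We also need to know that atypical boson configurations are very rare. Let $d(\mathbf r_1,\dots,\mathbf r_N)$ be a finite sum of terms $|N^{-1}\sum_jf(\mathbf r_j)-\int\phi^2f|$ with fixed smooth functions $f$. Then $|\nabla_jd|\le C/N$.

**Lemma 2.** *For each $\delta>0$, the probability of $d\ge\delta$ in the state $\Psi$ vanishes faster than any power of $N$.*

*Proof.* If $\nu\to0$, the two-particle density matrix converges to the projector on $\phi\otimes\phi$, and so $d\to0$ in probability. Thus $\nu$ stays away from zero for states supported in $\{d\ge\delta/2\}$. By Lemma 1, $H(0)-E(0)\ge cN$ on such states for large $N$, with some $c>0$.

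We now use an Agmon-type argument [20]. For $\delta/2\le t<t'\le\delta$, let $G$ be the function of $d$ that rises linearly from 0 at $t$ to 1 at $t'$. Equation (4) at $\mathbf p=0$ gives

$$
cN\operatorname{Prob}(d\ge t')\le C\left(m_I^{-1}+N^{-1}\right)\operatorname{Prob}(d\ge t).
$$

Each such step gains a factor $CN^{s-1}$, and any fixed number of steps fits between $\delta/2$ and $\delta$. ∎

### C. Effects of slow impurity motion

We prove Eq. (8) by bounding $E(\mathbf p)$ from both sides. Write $\mathbf p=p\,\mathbf e$.

**Upper bound.** The MF phase is a sum of one-body terms. Its derivative $\boldsymbol\partial\Theta$ fluctuates, and these fluctuations produce the reduced mass. We remove them with a collective coordinate that shifts exactly with the boson cloud. This device is familiar from strong-coupling polaron theory [21].

Fix $\eta>0$. The projections of $\phi\,\mathbf e_\alpha$ on $\mathcal G$ have the Gram matrix $\mathcal A\delta_{\alpha\beta}$. Approximating them and taking linear combinations, we find a smooth periodic vector field $\boldsymbol\chi$ whose Jacobian matrix $M_{\alpha\beta}=\partial\chi_\alpha/\partial r_\beta$ satisfies

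$$
\int\phi^2\boldsymbol\chi=0,\qquad\int\phi^2M=1,\qquad\int\phi^2MM^T\le\frac{1+\eta}{\mathcal A}.
$$

Build $d$ from all the components of $\boldsymbol\chi$, $M$ and $MM^T$.

Let $\delta$ be small and $d<4\delta$. The map $\mathbf z\mapsto\mathbf z+N^{-1}\sum_j\boldsymbol\chi(\mathbf r_j-\mathbf z)$ moves the origin by less than $4\delta$. On the ball $|\mathbf z|\le8\delta$ its derivative is $O(\delta)$, so it is a contraction of this ball. Hence

$$
\sum_j\boldsymbol\chi(\mathbf r_j-\mathbf z)=0
$$

defines a smooth symmetric function $\mathbf z(\mathbf r_1,\dots,\mathbf r_N)$ there. With $M_j=M(\mathbf r_j-\mathbf z)$, differentiation gives

$$
\frac{\partial\mathbf z}{\partial\mathbf r_j}=\Big(\sum_iM_i\Big)^{-1}M_j.
$$

These matrices sum to the identity. Consequently, for small enough fixed $\delta$,

$$
\boldsymbol\partial(\mathbf e\cdot\mathbf z)=\mathbf e,\qquad\sum_j|\nabla_j(\mathbf e\cdot\mathbf z)|^2\le\frac{1+2\eta}{N\mathcal A}.\tag{11}
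$$

Put $F=\zeta(d)\,\mathbf e\cdot\mathbf z$, where the smooth cutoff $\zeta$ equals 1 for $d\le2\delta$ and 0 for $d\ge3\delta$. Then $|\nabla_jF|\le C/N$ everywhere, and $F$ obeys Eq. (11) except on a set of probability $\pi_N=\operatorname{Prob}(d\ge2\delta)$. Therefore

$$
\tau=\langle\mathbf e\cdot\boldsymbol\partial F\rangle_\Psi=1+O(\pi_N),\qquad\langle|\boldsymbol\partial F|^2\rangle_\Psi=\tau^2+O(\pi_N).
$$

Equation (4) with $G=e^{i\lambda F}$ gives

$$
E(\mathbf p)-E(0)\le\frac{(p-\tau\lambda)^2+C\pi_N\lambda^2}{2m_I}+\frac{\lambda^2(1+2\eta+C\pi_N)}{2mN\mathcal A}.
$$

By Lemma 2, $\pi_N/m_I=o(1/N)$. Minimizing over $\lambda$ and then letting $\eta\to0$, we obtain

$$
E(\mathbf p)-E(0)\le\frac{p^2}{2\{m_I+mN[\mathcal A-o(1)]\}}.\tag{12}
$$

**Lower bound.** We must show that no state carries momentum more cheaply than the backflow does. The function $\psi_X$ has a correlation hole at every other boson and may contain vortices. We therefore need a one-particle inequality that assumes only closeness to $\phi$ in $L^2$ and a bounded kinetic energy. Its proof is a compactness argument of the kind used for weighted Dirichlet forms [22], adapted here to a multivalued phase.

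**Lemma 3.** *For all $\eta,K>0$ there is $\delta>0$ with the following property. If $\psi\in H_0^1(\Omega)$, $\|\psi\|=1$, $\|\nabla\psi\|\le K$ and $\|\psi-\phi\|\le\delta$, then*

$$
\mathbf J[\psi]^2\le(\mathcal A+\eta)\,T[\psi].\tag{13}
$$

*Proof.* Suppose a sequence $\psi_l\to\phi$ in $L^2$ with $\|\nabla\psi_l\|\le K$ violates Eq. (13). We pass to subsequences freely. Since $\nabla\psi_l\rightharpoonup\nabla\phi$ and $\phi$ is real, $\mathbf J[\psi_l]\to0$. The violation then forces $t_l=T[\psi_l]^{1/2}\to0$, with $t_l>0$.

The fields $\mathbf w_l=\mathbf j_l/(t_l|\psi_l|)$, set to zero where $\psi_l=0$, have unit norm. They converge weakly to some $\mathbf w$ with $\|\mathbf w\|\le1$, and

$$
\frac{\mathbf J[\psi_l]}{t_l}=\int|\psi_l|\mathbf w_l\to\int\phi\,\mathbf w.
$$

It suffices to prove $\mathbf w\in\mathcal G$. Then $|\int\phi\,\mathbf w|^2\le\mathcal A$, which is a contradiction.

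The phases $\theta_l=\arg\psi_l\in(-\pi,\pi]$ tend to zero almost everywhere in $\Omega$. Let $\alpha_l\to0$ be their medians, and set

$$
y_l=\tanh\frac{\sin(\theta_l-\alpha_l)}{t_l}.
$$

The product $|\psi_l|y_l$ is a Lipschitz function of the complex number $\psi_l$. It therefore belongs to $H^1$, and

$$
\nabla(|\psi_l|y_l)=y_l\nabla|\psi_l|+(1-y_l^2)\cos(\theta_l-\alpha_l)\,\mathbf w_l.
$$

The right-hand side is bounded in $L^2$. By Rellich's theorem $|\psi_l|y_l$ converges almost everywhere, and hence $y_l\to y$ almost everywhere in $\Omega$. Each term on the right is a bounded, pointwise convergent factor times a weakly convergent one. Passing to the limit gives

$$
\phi\nabla y=(1-y^2)\,\mathbf w.
$$

By the choice of $\alpha_l$, each of the sets $\{y\ge0\}$ and $\{y\le0\}$ fills at least half of $\Omega$.

For $0<c<1$, the bounded function $\chi_c=\operatorname{artanh}(cy)$ satisfies

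$$
\phi\nabla\chi_c=\frac{c(1-y^2)}{1-c^2y^2}\,\mathbf w,\tag{14}
$$

with a prefactor between 0 and 1. Remove a thin layer around the core. What remains of $\Omega$ is connected, $\phi$ is bounded below on it, and $\chi_c$ is nonnegative and nonpositive on fixed fractions of it. The Poincaré inequality bounds $\chi_c$ in $L^2$ there, uniformly in $c$. Thus $|y|<1$ almost everywhere, and Eq. (14) shows that $\phi\nabla\chi_c\to\mathbf w$ in $L^2$ as $c\to1$.

Finally, $\phi\nabla\chi_c\in\mathcal G$. Indeed, $\chi_c$ is bounded and $\phi\le C\epsilon$ within a distance $\epsilon$ of the core. We can therefore cut $\chi_c$ off in that layer with an error that vanishes with $\epsilon$, and then mollify it. Hence $\mathbf w\in\mathcal G$. ∎

Now let $\Xi$ be a ground state of $H(\mathbf p)$. By Eq. (12) and $p=o(N)$,

$$
\langle H_0\rangle_\Xi\le E(\mathbf p)\le N[e_{GP}+o(1)],
$$

so $\nu\to0$ by Lemma 1.

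After a constant phase rotation, $\psi_X$ meets the hypotheses of Lemma 3, except on a set of $X$ with probability at most $C/K^2+2\nu/\delta^2$. On that set we use $\mathbf J^2\le T$. The Cauchy-Schwarz inequality gives

$$
|\mathbb E\mathbf J|\le\left[\sqrt{\mathcal A+\eta}+\sqrt{C/K^2+2\nu/\delta^2}\right](\mathbb E\,T)^{1/2}.
$$

Since $\eta$ and $K$ are arbitrary, $|\mathbb E\mathbf J|^2\le[\mathcal A+o(1)]\,\mathbb E\,T$. Inserting this in Eq. (3), we find

$$
E(\mathbf p)-E(0)\ge\min_{\mathbf Q}\left\{\frac{|\mathbf p-\mathbf Q|^2}{2m_I}+\frac{Q^2}{2mN[\mathcal A+o(1)]}\right\}=\frac{p^2}{2\{m_I+mN[\mathcal A+o(1)]\}}.
$$

Together with Eq. (12), this proves Theorem 1. ∎

## III. Results and discussion

### A. Hard sphere in a large box

Let $U=0$ and $a_I>0$. Introduce the healing length $\xi=(2m\mu)^{-1/2}$ and the density $n_\infty=N\mu/2g$. Then $N\phi^2=n_\infty u_L^2$, where $u_L$ is the unique [23] positive periodic solution of

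$$
-\xi^2\nabla^2u=u(1-u^2),\qquad u|_{r=a_I}=0.\tag{15}
$$

We now let $L\to\infty$, choosing $g$ so that $\xi$ stays fixed.

In infinite space, $\tanh[(r-a_I)/\sqrt2\xi]$ is a subsolution of Eq. (15) and 1 is a supersolution. There is thus a radial solution $u$ between them, and $1-u$ decays exponentially. The quantity $r^{D-1}u'$ decreases to zero, so $u$ is increasing and $u'$ also decays exponentially. Put $\sigma=u^2$, with $\sigma=0$ in the core.

Let $f$ now denote the solution of

$$
(r^{D-1}\sigma f')'=(D-1)r^{D-3}\sigma f
$$

that is regular at $a_I$, with $f(a_I)=1$. The function $k=r\sigma f'/f$ satisfies

$$
rk'=\frac{(\sigma-k)[(D-1)\sigma+k]}{\sigma},\qquad k(a_I)=0.\tag{16}
$$

This Riccati equation is known from the electrostatics of graded spheres [24]. We have $0<k<\sigma$ for $r>a_I$. This holds near $a_I$, and at a first crossing $k=\sigma$ we would have $k'=0<\sigma'$, which is impossible.

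**Theorem 2.** *As $L\to\infty$, the added mass $mN\mathcal A$ of Theorem 1, divided by $mn_\infty$, tends to*

$$
\mathcal V=\int d\mathbf r\,\frac{(1-\sigma)^2}{D-1+\sigma}+D(D-1)\int_{r>a_I}d\mathbf r\,\frac{(1-\sigma)(\sigma-k)^2}{\sigma(D-1+\sigma)(D-1+k)^2}.\tag{17}
$$

*In particular,*

$$
\int d\mathbf r\,\frac{(1-\sigma)^2}{D-1+\sigma}<\mathcal V<\frac1{D-1}\int d\mathbf r\,(1-\sigma).\tag{18}
$$

*Proof.* Let $V(r)$ be the volume of the ball of radius $r$, and put $\beta(k)=D(1-k)/(D-1+k)$. From Eq. (16),

$$
\frac{d[V\beta(k)]}{dV}=\beta(k)-\frac{D(\sigma-k)[(D-1)\sigma+k]}{\sigma(D-1+k)^2}
=\beta(\sigma)+\frac{D(D-1)(1-\sigma)(\sigma-k)^2}{\sigma(D-1+\sigma)(D-1+k)^2}.
$$

The right-hand side is integrable, and $k=\sigma=0$ in the core. Hence $V\beta(k)$ has a finite limit $\alpha$, so $k\to1$ and $V(1-k)\to\alpha$. Since $\beta(\sigma)-(1-\sigma)=(1-\sigma)^2/(D-1+\sigma)$, the right-hand side of Eq. (17) equals $\alpha-\int(1-\sigma)$.

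To identify this with the limit, write Eq. (7) as

$$
\frac{N\mathcal A}{n_\infty}=\int u_L^2-\mathcal K[u_L^2],\qquad\mathcal K[\sigma]=\inf_\chi\int\sigma|\mathbf e-\nabla\chi|^2.
$$

Interpolate smoothly between $u$ and 1 in the shell $L/4<r<L/2$, and call the resulting periodic function $\tilde u$. It solves Eq. (15) up to an exponentially small error supported in the shell. So $(1\mp\epsilon_L)\tilde u$ are a subsolution and a supersolution for some exponentially small $\epsilon_L$, and $u_L$ lies between them.

Because $\mathcal K$ is monotone and homogeneous, we may replace $u_L^2$ by the function equal to $\sigma$ for $r<L/2$ and to 1 elsewhere. The error is exponentially small.

We bound $\mathcal K$ with coated-sphere trial fields [25], taking $V$ and $k$ at $r=L/2$. The potential

$$
\vartheta=\frac L2\,\frac{f(r)}{f(L/2)}\,\mathbf e\cdot\hat{\mathbf r}
$$

satisfies $\nabla\cdot(\sigma\nabla\vartheta)=0$ and $\int_{r<L/2}\sigma|\nabla\vartheta|^2=Vk$. Continued by $\mathbf e\cdot\mathbf r$ outside the ball, it gives an upper bound on $\mathcal K$.

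The current equal to $\sigma\nabla\vartheta/k$ inside the ball and to $\mathbf e$ outside is divergence-free and has mean $\mathbf e$. Pairing it with $\mathbf e-\nabla\chi$ and applying the Cauchy-Schwarz inequality gives a lower bound. The two bounds read

$$
\frac{L^{2D}}{L^D-V+V/k}\le\mathcal K\le L^D-V+Vk.
$$

Both sides are $L^D-\alpha+o(1)$, which proves Eq. (17).

The lower bound in Eq. (18) is immediate. For the upper bound, use $(\sigma-k)/(D-1+k)<\sigma/(D-1)$. With this replacement the two integrands in Eq. (17) add up to $(1-\sigma)/(D-1)$. ∎

With $\delta n=n_\infty(\sigma-1)$, the first term of Eq. (17) is the integral in Eq. (1). The resummation that led to Eq. (1) is therefore not exact for $D>1$, even for a very heavy impurity. It gives a strict lower bound of Hashin-Shtrikman form [25]. The upper bound in Eq. (18) says that the added mass is less than $1/(D-1)$ times the mass of the expelled bosons.

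### B. 3D and 2D systems

The healing length is given by $\xi^{-2}=8\pi n_\infty a$ in 3D and by $\xi^{-2}=8\pi n_\infty/|\ln n_\infty a^2|$ in 2D.

For $a_I\gg\xi$, Eq. (17) can be evaluated explicitly. Put $x=(r-a_I)/\sqrt2\xi$. As $a_I/\xi\to\infty$, Eq. (15) becomes one-dimensional and $u\to\tanh x$. Equation (16) gives $rk'\le(D-1)\sigma$, so $k\le(D-1)\ln(r/a_I)\to0$ at fixed $x$. The bound $u\ge\tanh x$ allows dominated convergence, and the total integrand tends to $(1-\tanh^2x)/(D-1)$. The added mass is thus

$$
mn_\infty\mathcal V=
\begin{cases}
\dfrac{2\pi}3\,mn_\infty\left[a_I^3+3\sqrt2\,a_I^2\xi+o(a_I^2\xi)\right],&D=3,\\[2mm]
\pi\,mn_\infty\left[a_I^2+2\sqrt2\,a_I\xi+o(a_I\xi)\right],&D=2.
\end{cases}\tag{19}
$$

To this order it is the classical added mass of a sphere or disk of radius $a_I+\sqrt2\xi$.

Equation (1) misses both terms of Eq. (19).

- Its volume term is too small by the factor $m_r/m$. For equal masses it gives half of the exact added mass.
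- Even when $m_r=m$, its surface term is only the fraction
$$
(D-1)\int_0^1\frac{1-t^2}{D-1+t^2}\,dt
$$
of the exact one. This fraction is $\pi/2-1\approx0.57$ in 2D and $3\sqrt2\arctan(1/\sqrt2)-2\approx0.61$ in 3D.

The energy part of Theorem 1 also bears on Ref. [7], where comparison with Monte Carlo data suggested that MF theory bounds the polaron energy from below. In the limit (5) the opposite is true. At fixed finite $m_I$, the MF functional has the larger kinetic coefficient $1/2m_r$, so its minimum lies strictly above $e_{GP}$.

## IV. Concluding remarks

We have derived the effective mass of a strongly coupled Bose polaron in two and three dimensions from the many-body Hamiltonian. In the dilute limit the spectrum is parabolic for all $p=o(N)$. The mass added to the impurity is that of the classical backflow around a static obstacle, whatever the bare mass $m_I\ge mN^{-s}$ with $s<1$. For a hard sphere in a large box it is given by Eq. (17), which replaces Eq. (1).

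The result has a definite scope. The dilute limit is taken first, at fixed $L/\xi$, and the box is enlarged afterwards. We have not treated the thermodynamic limit at fixed gas parameter. The proof gives no rate of convergence, so it makes no numerical prediction at a given finite gas parameter. In our limit $n_\infty a_I^D\to\infty$, whereas the reduced mass is natural for a small impurity that scatters one boson at a time. The crossover between these regimes and the quasiparticle residue are not addressed here.
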